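\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\paragraph*{Proof.}}{\hfill$\square$\medskip}

\newcommand\req[1]{(\ref{#1})}
\newcommand\eps\varepsilon
\newcommand{\E}{\textnormal{E}}
\newcommand{\Var}{\textnormal{Var}}
\newcommand{\tr}{\textnormal{tr}}
\newcommand{\diag}{\textnormal{diag}}
\newcommand{\OPT}[1]{\textnormal{OPT}_{#1}}
\newcommand{\TIL}[1]{\textnormal{TIL}_{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title{On the worst-case variance of subset sum estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted sample is often stored in place of a large data set, and is later
used to estimate the weights of subsets that were unknown when it was drawn.
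Szegedy and Thorup determined the smallest variance that $k$ samples allow on
the average over all subsets of a given size. We ask what can be guaranteed
for each individual subset.

We prove a general theorem on the variance of linear queries and derive two
optimality results from it, both valid for every set of input weights. First,
one extra sample turns the average bound into a bound for every subset, and
this extra sample is necessary. In particular, the worst subset with $k+1$
samples can be made as good as the average subset with the best choice of $k$
samples. Second, we give a formula for the minimax variance over subsets of at
most $m$ items. No unbiased scheme with $k$ samples goes below the formula,
and a scheme with $k+2$ samples meets it.

The average-optimal reservoir scheme VarOpt can miss the minimax variance by a
factor approaching $2$ for unrestricted subsets, and by an unbounded factor
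for small subsets. We remove the factor $2$ with a one-pass scheme that
returns $k+2$ samples and uses $O(k)$ space.
\end{abstract}

\section{Introduction}
Data bases and network monitors routinely replace a large collection of
records by a small weighted sample. A user later selects some records, by any
criterion, and asks for their total weight. The answer is obtained by adding
the adjusted weights of the selected records in the sample. Since the
selection comes after the sampling, the same sample has to serve all subsets.

We work in the model of Szegedy and Thorup \cite{ST07}. There are items
$i\in[n]=\{1,\dots,n\}$ with weights $w_i>0$. A \emph{scheme} is a
distribution on vectors $\hat w\in\R^n$ with $\E[\hat w_i]=w_i$ for all $i$.
The \emph{samples} are the items with $\hat w_i\ne0$. For any vector $y$ we
write $y_I=\sum_{i\in I}y_i$, and the estimate of $w_I$ is $\hat w_I$. The
superscript $\OPT k$ marks the infimum of a quantity over all schemes whose
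expected number of samples is at most $k$. Throughout, $k$ is an integer with
$1\le k<n$. Our lower bounds allow negative estimates and a random sample
size. Our constructions have non-negative estimates, and their bounds on the
sample size hold in every outcome.

The main theorem of \cite{ST07} states that the variance of $\hat w_I$,
averaged over the subsets $I$ of size $m$, equals
\begin{equation}\label{eq:ST}
V_{m:n}=\frac mn\left(\frac{n-m}{n-1}\sum_i\Var[\hat w_i]
+\frac{m-1}{n-1}\,\Var[\hat w_{[n]}]\right).
\end{equation}
With $\Sigma_k$ the least possible value of $\sum_i\Var[\hat w_i]$ for $k$
samples, they conclude that
\begin{equation}\label{eq:STopt}
V_{m:n}^{\OPT k}=\frac{m(n-m)}{n(n-1)}\,\Sigma_k .
\end{equation}
Likewise, the optimal average over all $2^n$ subsets is $\Sigma_k/4$. As they
point out, a scheme attaining these averages may still be poor on a given
subset. In this paper we replace the averages by bounds for every subset.

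\subsection{Performance measure}
For $1\le m\le n$, we measure a scheme by
\[U_m=\max_{|I|\le m}\Var[\hat w_I].\]
Thus $U_n$ is the variance of the worst subset of all. A maximum is at least an
average, so
\begin{equation}\label{eq:quarter}
U_n^{\OPT k}\ge\Sigma_k/4 .
\end{equation}
For $p\in(0,1]^n$, define
\[v_i(p)=w_i^2(1/p_i-1).\]
This is the variance of item $i$ if it is given the estimate $w_i/p_i$ with
probability $p_i$. No scheme does better with the same probability: if
$p_i=\Pr[\hat w_i\neq0]$, then $w_i^2\le p_i\E[\hat w_i^2]$ by
Cauchy--Schwarz, so
\begin{equation}\label{eq:HT}
\Var[\hat w_i]\ge v_i(p).
\end{equation}

\subsection{A basic theorem}
Suppose that we sampled the items independently with probabilities $p_i$. A
linear query $\sum_ia_i\hat w_i$ would then have variance
$\sum_ia_i^2v_i(p)$. The next theorem says that $r$ extra samples make an
$r$-dimensional space of queries exact, without increasing the variance of any
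query. Every other query is then charged only for its distance from that
space.

\begin{theorem}\label{thm:basic}
Let $p\in(0,1]^n$ satisfy $\sum_ip_i\le k$. Let $\cL\subseteq\R^n$ be a
subspace of dimension at most $r$ containing a vector $s$ such that
$s_i=p_i/w_i$ whenever $p_i<1$. There is a scheme with non-negative estimates
and at most $k+r$ samples such that
\begin{equation}\label{eq:basic}
\Var\Big[\sum_ia_i\hat w_i\Big]\le\min_{z\in\cL}\sum_i(a_i-z_i)^2v_i(p)
\qquad\forall a\in\R^n .
\end{equation}
For all $k,r\ge1$, there is an input on which $k+r-1$ samples do not suffice.
\end{theorem}

Any subspace can be made to contain $s$ by adding one dimension. The closest
earlier result is due to Wang and Li \cite{WL26}, and our proof uses one of
their lemmas. We compare the two results in Section~\ref{sec:discussion}.

\subsection{Known sampling schemes}

\paragraph*{Threshold sampling (THR)}
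The items are sampled independently with probabilities
$p_i=\min\{1,w_i/\tau\}$, where $\tau$ is chosen so that $\sum_ip_i=k$. We
call these the \emph{threshold probabilities}. They minimize $\sum_iv_i(p)$
\cite{DLT07}, so $\Sigma_k=\sum_iw_i(\tau-w_i)_+$, where $x_+=\max\{x,0\}$.

\paragraph*{Systematic threshold sampling (SYS)}
Intervals with the threshold probabilities as lengths are laid end to end. An
item is sampled if its interval meets a randomly shifted copy of the integers,
and it then gets the estimate $w_i/p_i$. This is the scheme shown to attain
\req{eq:STopt} in \cite{ST07}.

\paragraph*{Till\'e's elimination (TIL)}
The following step reduces $j+1$ weights $y_i$ to $j$ weights. Compute the
threshold $t$ for $j$ samples. Delete one item, choosing $i$ with probability
$q_i=(1-y_i/t)_+$, and raise all surviving weights below $t$ to $t$. The scheme
$\TIL k$ starts with all the items and repeats this step until $k$ remain
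\cite{Til96}.

\paragraph*{VarOpt}
The reservoir scheme of Cohen, Duffield, Kaplan, Lund, and Thorup
\cite{CDKLT11} holds $k$ items and performs the above step whenever a new item
arrives. Its distribution is that of Chao's procedure \cite{Cha82}. They also
use the name VarOpt for a class of schemes that includes TIL, but here it
always means the reservoir scheme. It attains \req{eq:STopt} in one pass. Its
total is exact and its covariances are non-positive, so, with $v_i=v_i(p)$ for
the threshold probabilities,
\begin{equation}\label{eq:varopt}
\Var[\hat w_I]\le\min\{v_I,\Sigma_k-v_I\}\le\Sigma_k/2 .
\end{equation}
This is within a factor $2$ of \req{eq:quarter}.

\subsection{Worst-case optimality}
Our first consequence of Theorem~\ref{thm:basic} is a version of
\req{eq:STopt} for individual subsets.

\begin{theorem}\label{thm:every}
Let $v_i=v_i(p)$ for the threshold probabilities with sum $k$. There is a
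scheme with at most $k+1$ samples such that
\begin{equation}\label{eq:every}
\Var[\hat w_I]\le\frac{v_I(\Sigma_k-v_I)}{\Sigma_k}\qquad\forall I\subseteq[n].
\end{equation}
This scheme has $V_{m:n}\le V_{m:n}^{\OPT k}$ for every $m$, and
$U_n\le\Sigma_k/4\le U_n^{\OPT k}$. There is no input on which a scheme with an
expected number of at most $k$ samples satisfies \req{eq:every}.
\end{theorem}

For smaller subsets, the threshold probabilities are no longer the right ones.
The minimax variance is governed by
\begin{equation}\label{eq:F}
F_{k,m}=\min_{\substack{p\in(0,1]^n\\ \sum_ip_i\le k}}\ \
\max_{\substack{x\in[0,1]^n\\ \sum_ix_i\le m}}\ \sum_ix_i(1-x_i)\,v_i(p).
\end{equation}
The sum is convex in $p$ and concave in $x$. For $m\ge n/2$, the maximum is at
$x_i=1/2$, and $F_{k,m}=\Sigma_k/4$.

\begin{theorem}\label{thm:minimax}
For all weights and all $k$ and $m$, every scheme with an expected number of at
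most $k$ samples has $U_m\ge F_{k,m}$, and some scheme with at most $k+2$
samples has $U_m\le F_{k,m}$. Hence
\[U_m^{\OPT{k+2}}\le F_{k,m}\le U_m^{\OPT k}.\]
\end{theorem}

For unrestricted subsets, the minimax bound can also be met efficiently.

\begin{theorem}\label{thm:fast}
The scheme $\TIL{k+1}$ has $U_n\le\Sigma_k/4$. The same bound holds for a
one-pass scheme that returns at most $k+2$ samples, stores $O(k)$ items, and
spends $O(\log(k+2))$ amortized arithmetic operations per item. Both schemes
also minimize $V_{m:n}$ for every $m$ at their own sample size.
\end{theorem}

The earlier schemes do not have these properties. We will see that the factor
$2$ in \req{eq:varopt} is tight for VarOpt, and that SYS can lose a factor of
order $k$ on $U_n$. For fixed $m$, all four schemes listed above can be
arbitrarily far from $U_m^{\OPT k}$.

\subsection{Discussion}\label{sec:discussion}
Optimality up to extra samples is the notion used by Szegedy \cite{Sze06}, who
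proved that priority sampling with $k+1$ samples has
$\sum_i\Var[\hat w_i]\le\Sigma_k$. Theorems~\ref{thm:every}--\ref{thm:fast}
give guarantees of this kind for the worst subset.

Wang and Li \cite[Theorem 1]{WL26} recently bounded all linear queries under
exact linear constraints. In our notation, suppose that $\sum_ip_i=k$, that
$\cL$ has dimension $r$ and contains $(p_i/w_i)_i$, and that $n\ge k+r$. With
$k+r-1$ samples they obtain \req{eq:basic} with
\[v_i(p)=\frac{w_i^2}{p_i}\,(1-p_i)\qquad\text{replaced by}\qquad
\frac{w_i^2}{p_i}\cdot\frac{n-r+1-k}{n-r}.\]
Their last factor is best possible if it has to be the same for all items.
However, it tends to $1$ when items of negligible weight are added. They use
one sample less, so neither theorem contains the other. Our results need a
separate factor $1-p_i$ for each item, since this is what the lower bound
\req{eq:HT} contains. On the example of Section~\ref{sec:varopt}, their bound
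is almost twice the optimum, even if any number of the large items are first
kept exactly, as in their Corollary~8.

From \cite{WL26} we take the step that removes one item (Lemma~\ref{lem:step})
and the idea of pinning items to show tightness. They apply the step to all
current items. We apply it only to the items below a rising threshold, as in
Till\'e's procedure, and we draw that threshold at random. The density of the
threshold is chosen so that item $i$ accumulates the factor $1-p_i$. The other
new ingredients are a non-uniform version of \req{eq:ST}, which gives the lower
bound in Theorem~\ref{thm:minimax}, and the one-pass scheme.

\subsection{Contents}
Section~\ref{sec:scenario} relates the results to streams and to survey
sampling. Theorem~\ref{thm:basic} is proved in Section~\ref{sec:proof}, and
Theorems~\ref{thm:every}--\ref{thm:fast} in Section~\ref{sec:near}.
Section~\ref{sec:anti} has the bad examples for known schemes, and
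Section~\ref{sec:conclusion} lists what remains open.

\section{Application scenario and related work}\label{sec:scenario}

\subsection{Sampling from a stream}
Consider a router that samples flow records during a measurement period and
exports the sample at the end. The subsets of interest, such as the flows of
one customer or one attack, are far from random. They may be strongly
correlated with both size and arrival time. The bad subset for VarOpt in
Section~\ref{sec:varopt} is of this kind: it consists of large items that
arrive before a long run of small ones.

The one-pass scheme of Theorem~\ref{thm:fast} protects against all such
subsets. Its working buffer is a constant factor larger than the sample it
returns. The gain over VarOpt therefore applies when the scarce resource is the
sample that is exported or archived.

\subsection{Relation to survey sampling}
Expressions like the right side of \req{eq:basic} are known in statistics as
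approximations. H\'ajek \cite{Haj64} obtained the one behind \req{eq:every} as
the asymptotic variance of rejective sampling. Deville and Till\'e \cite{DT05}
approximate the variance of balanced sampling by a weighted sum of squared
regression residuals. Theorem~\ref{thm:basic} makes such an expression an upper
bound for every finite input, with adjusted weights that need not be
Horvitz--Thompson estimates.

Aronow and Lopatto \cite{AL26} study minimax unbiased estimation of a total
whose terms lie in known intervals. They show that, under pairwise independent
sampling, it is optimal to estimate the deviations from the midpoints. In our
setting, this means applying THR and answering with
$w_{[n]}/2+(\hat w_I-\hat w_{[n]\setminus I})/2$, which has variance
$\Sigma_k/4$. This estimator lies outside the model of \cite{ST07}. It is not
additive over disjoint subsets, it can be negative, and it has variance
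$\Sigma_k/4$ even for the empty set. We use the same idea of centering, but
only in the analysis. This leaves us free to use a different center for each
subset, as \req{eq:every} requires.

\section{Proof of basic theorem}\label{sec:proof}

\subsection{Thresholds}\label{sec:thresholds}
For a vector $y$ of $n$ positive numbers and $b>0$, put
\[h(b)=|\{i:y_i>b\}|,\qquad M(b)=\sum_{i:\,y_i\le b}y_i,\qquad
f(b)=\sum_i\min\{1,y_i/b\}=h(b)+\frac{M(b)}b .\]
The function $f$ is continuous, and $f'(b)=-M(b)/b^2$ except at the points
$y_i$. For $1\le j\le n$, let $\tau_j$ be the largest $b$ with $f(b)\ge j$.
Then $f(\tau_j)=j$ and $\min_iy_i=\tau_n<\dots<\tau_1$. Moreover,
\begin{equation}\label{eq:one}
\int_{\tau_j}^{\tau_{j-1}}\frac{M(b)}{b^2}\,db=1\qquad(2\le j\le n).
\end{equation}

\subsection{Removing one item}
We write $A\preceq B$ if $B-A$ is positive semidefinite. The following is a
form of Lemma~4 and inequality (7) of Wang and Li \cite{WL26}, who attribute
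the unconstrained case also to concurrent work of Zhang. For completeness we
include a proof, which follows their plan.

\begin{lemma}[\cite{WL26}]\label{lem:step}
Let $X\in\R^T$ have positive coordinates with sum $M$. Let $\cN\subseteq\R^T$
be a subspace of dimension $D\ge1$ all of whose vectors have coordinate sum
zero. There is a finitely supported random $\delta\in\cN$ such that $X+\delta$
is always non-negative with at least one zero coordinate, and
\[\E[\delta]=0,\qquad\E[\delta\delta^\top]\preceq\frac M{D^2}\,\diag(X).\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of $\delta\in\cN$ with $\min_i(X_i+\delta_i)=0$. It
is compact, because $X+\delta$ has sum $M$. Put $R=(M/D^2)\diag(X)$. We first
show that for each positive definite $G$, some distribution on $\mathcal B$ has
mean zero and $\E[\delta^\top G\delta]\le\tr(GR)$.

Let $g_1,\dots,g_D$ be a basis of $\cN$ that is orthonormal for the inner
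product given by $G$. For $i\in T$, define
\[c_i=\sum_lg_l(i)\,g_l\in\cN,\qquad\sigma_i=\Big(\sum_lg_l(i)^2\Big)^{1/2}.\]
Then $c_i(i)=c_i^\top Gc_i=\sigma_i^2$. Also $\sum_ic_i=0$, since each $g_l$
has sum zero. With $e_i$ the unit vectors, the inequalities of Cauchy--Schwarz
and Bessel give
\[D=\sum_i\sum_lg_l(i)\,(e_i^\top Gg_l)\le\sum_i\sigma_i\sqrt{G_{ii}}
\le\Big(\sum_i\frac{\sigma_i^2}{X_i}\Big)^{1/2}
\Big(\sum_iG_{ii}X_i\Big)^{1/2}.\]
For each $i$ with $c_i\ne0$, let $t_i$ be the largest $t$ with $X-tc_i\ge0$.
Then $0<t_i\le X_i/\sigma_i^2$. Choose such an $i$ with probability
proportional to $1/t_i$, and set $\delta=-t_ic_i\in\mathcal B$. The mean is a
multiple of $\sum_ic_i=0$, and
\[\E[\delta^\top G\delta]=\frac{\sum_it_i\sigma_i^2}{\sum_i1/t_i}
\le\frac M{\sum_i\sigma_i^2/X_i}\le\frac M{D^2}\sum_iG_{ii}X_i=\tr(GR).\]

Now let $\mathcal C$ be the set of matrices $C$ such that $(0,C)$ is in the
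convex hull of $\{(\delta,\delta\delta^\top):\delta\in\mathcal B\}$. This set
is non-empty, convex, and compact. Suppose that it misses the closed convex set
$\{C:C\preceq R\}$. Strict separation then gives a positive semidefinite $G$
with $\min_{C\in\mathcal C}\tr(GC)>\tr(GR)$. The inequality survives adding a
small multiple of the identity to $G$, and this contradicts the previous
paragraph.
\end{proof}

\subsection{Choosing the items that move}
We now construct the scheme of Theorem~\ref{thm:basic}. If $n\le k+r$, we keep
all items. Otherwise some $p_i$ is below $1$, so $s\neq0$ and $r\ge1$. We use
the notation of Section~\ref{sec:thresholds} for the fixed vector $y=p$. For
$b>1$ we have $f(b)<k$, so $\tau_k\le1$.

We maintain a random non-negative vector $X$, initially equal to $p$, and in
the end we output $\hat w_i=w_iX_i/p_i$. There are stages
$j=n-r,n-r-1,\dots,k+1$. Before stage $j$, the vector $X$ has at most $j+r$
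non-zero coordinates, and after it at most $j+r-1$.

Consider stage $j$. For $b\in(\tau_j,\tau_{j-1})$, put $D(b)=j-h(b)$. Since
$f(b)<j$,
\begin{equation}\label{eq:D}
D(b)>f(b)-h(b)=M(b)/b>0 .
\end{equation}
By \req{eq:one} and \req{eq:D},
\[Z_j=\int_{\tau_j}^{\tau_{j-1}}\frac{D(b)^2}{M(b)}\,db\ge1 .\]
Independently of the past, draw $b$ from $(\tau_j,\tau_{j-1})$ with density
\[\frac{D(b)^2}{Z_j\,M(b)} .\]
If $X$ has fewer than $j+r$ non-zeros, do nothing. Otherwise let
\[T=\{i:p_i\le b,\ X_i>0\},\qquad
\cN=\Big\{\delta\in\R^T:\sum_{i\in T}z_i\frac{w_i}{p_i}\delta_i=0\quad
\forall z\in\cL\Big\}.\]
Apply Lemma~\ref{lem:step} to $\cN$ and the restriction of $X$ to $T$, and add
the resulting $\delta$ to $X$.

Let us check that the lemma applies. All $i\in T$ have $p_i\le b<1$. Taking
$z=s$ thus shows that the vectors in $\cN$ have sum zero. The earlier stages
used smaller values of $b$. Hence the $h(b)$ coordinates with $p_i>b$ have
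never changed, and the remaining coordinates still have sum $M(b)$. It follows
that
\[\sum_{i\in T}X_i=M(b),\qquad\dim\cN\ge|T|-r=(j+r-h(b))-r=D(b)\ge1 .\]
The stage therefore removes at least one non-zero, and the final sample has at
most $k+r$ items. The process $X$ is a martingale, so $\E[X]=p$ throughout and
the scheme is unbiased. By the definition of $\cN$, the sum
$\sum_iz_i\hat w_i$ is constant for each $z\in\cL$.

It remains to bound the covariance. Let $\delta^{(j)}$ be the change in stage
$j$, and let $[\,\cdot\,]$ denote an indicator. Given $b$ and the past, the
lemma yields
\[\E\big[\delta^{(j)}\delta^{(j)\top}\mid b,\text{past}\big]
\preceq\frac{M(b)}{D(b)^2}\,\diag\big(X_i\,[p_i\le b]\big).\]
This also holds if the stage does nothing. When we average over $b$, the factor
in front cancels against the density. Using $Z_j\ge1$ and $\E[X_i]=p_i$, we get
\[\E\big[\delta^{(j)}\delta^{(j)\top}\big]\preceq
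\diag\Big(p_i\int_{\tau_j}^{\tau_{j-1}}[p_i\le b]\,db\Big).\]
Martingale increments are uncorrelated, and the intervals of integration are
disjoint and contained in $(0,1)$. The final $X$ thus has covariance matrix
\[\E\big[(X-p)(X-p)^\top\big]\preceq\diag\Big(p_i\int_0^1[p_i\le b]\,db\Big)
=\diag\big(p_i(1-p_i)\big).\]
Equivalently, $\Var[\sum_ia_i\hat w_i]\le\sum_ia_i^2v_i(p)$ for all $a$.
Replacing $a$ by $a-z$ with $z\in\cL$ does not change the left side, and
\req{eq:basic} follows.

\subsection{The number of samples is tight}
Take $k+r$ items of weight $1$. Give $r-1$ of them probability $\eps$, and give
each item in the remaining set $A$, which has size $k+1$, probability
$(k-(r-1)\eps)/(k+1)$. Let $\cL$ be spanned by the indicator vector of $A$ and
the unit vectors of the other items. It has dimension $r$ and contains
$(p_i/w_i)_i$.

Suppose that a scheme with at most $k+r-1$ samples satisfies \req{eq:basic}.
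The items outside $A$ have variance zero, so they are always sampled. At most
$k$ samples are left for $A$, and hence
$\sum_{i\in A}\Var[\hat w_i]\ge(k+1)/k$. On the other hand, let $v$ be the
common value of $v_i(p)$ on $A$. For $i\in A$, \req{eq:basic} gives
\[\Var[\hat w_i]\le\min_\lambda\big((1-\lambda)^2+k\lambda^2\big)v
=\frac k{k+1}\,v .\]
Thus $kv\ge(k+1)/k$. But $kv\to1$ as $\eps\to0$, so we have a contradiction for
small $\eps$. This completes the proof of Theorem~\ref{thm:basic}.

\section{Near-optimal schemes}\label{sec:near}

\subsection{A bound for every subset}
To prove Theorem~\ref{thm:every}, let $p$ be the threshold probabilities. Then
$p_i/w_i=1/\tau$ whenever $p_i<1$. We can therefore apply
Theorem~\ref{thm:basic} with $r=1$ and $\cL$ the constant vectors. This gives
$k+1$ samples and
\[\Var[\hat w_I]\le\min_\lambda\big((1-\lambda)^2v_I+\lambda^2(\Sigma_k-v_I)\big)
=\frac{v_I(\Sigma_k-v_I)}{\Sigma_k}\le\frac{\Sigma_k}4 .\]
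For a random subset $I$ of size $m$ and for $i\ne j$, we have
$\Pr[i\in I,\,j\notin I]=\frac{m(n-m)}{n(n-1)}$. Any scheme satisfying
\req{eq:every} thus has
\[V_{m:n}\le\frac{m(n-m)}{n(n-1)}\cdot\frac{\Sigma_k^2-\sum_iv_i^2}{\Sigma_k}.\]
By \req{eq:STopt}, this is at most $V_{m:n}^{\OPT k}$, and it is strictly
smaller for $m<n$. In particular, such a scheme needs an expected number of
more than $k$ samples. Theorem~\ref{thm:every} follows.

\subsection{Subsets of bounded size: the upper bound}
Let $g(p)$ be the inner maximum in \req{eq:F}. It is continuous, and
$g(p)\ge v_i(p)/4$ for each $i$. Hence it tends to infinity when some $p_i$
tends to zero, and the minimum in \req{eq:F} is attained. Fix a minimizer $p$,
write $v_i=v_i(p)$, and let $x$ attain the maximum for this $p$. Apply
Theorem~\ref{thm:basic} with $\cL$ spanned by $x$ and $(p_i/w_i)_i$. The scheme
has at most $k+2$ samples.

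Let $a$ be the indicator vector of a set $I$ with $|I|\le m$. Since
$a_i^2=a_i$,
\[\Var[\hat w_I]\le\sum_i(a_i-x_i)^2v_i
=\sum_ix_i(1-x_i)v_i+\sum_i(a_i-x_i)(1-2x_i)v_i .\]
The first sum on the right is $F_{k,m}$. The second is the derivative of the
maximized function at $x$ in the direction of the feasible point $a$, so it is
at most zero. Thus $U_m\le F_{k,m}$.

\subsection{Subsets of bounded size: the lower bound}
If we include each item $i$ in $I$ independently with probability $x_i$, the
expected variance is
\[\sum_ix_i(1-x_i)\Var[\hat w_i]+\Var\Big[\sum_ix_i\hat w_i\Big].\]
However, this set may have more than $m$ items. Simply conditioning on the size
gives no control over the covariance terms. We will instead start with a larger
random set, thin it to size $m$, and reweight the outcomes so that the pair
probabilities regain a product form. Reweighting outcomes by a function of the
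sample is a classical device, as in Midzuno's design \cite{Mid51}.

\begin{lemma}\label{lem:lower}
If $x\in[0,1]^n$ and $\sum_ix_i\le m$, then every scheme has
\[U_m\ge\sum_ix_i(1-x_i)\Var[\hat w_i].\]
\end{lemma}

\begin{proof}
We may assume that all variances are finite. Replacing $x_i$ by
$\min\{x_i,1-x_i\}$, we may assume $x_i\le1/2$. Adding dummy items whose
estimates are identically zero, we may also assume $\sum_ix_i=m$. If $m=1$,
then $U_1\ge\sum_ix_i\Var[\hat w_i]$ and we are done, so let $m\ge2$. Put
\[\alpha=1/\max_ix_i\ge2,\qquad y_i=\alpha x_i\le1,\qquad
\lambda=\sum_iy_i=\alpha m .\]
Let $J$ contain each $i$ independently with probability $y_i$. Write $t=|J|$,
$u=\max\{t,m\}$, and $Z=\E[u(u-1)]$. All expectations below refer to this
distribution of $J$.

To draw $I$, first pick $J$ with its probability multiplied by $u(u-1)/Z$. If
$t\le m$, let $I=J$. Otherwise let $I$ be a uniformly random subset of $J$ of
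size $m$. In both cases, a given item of $J$ is retained with probability
$m/u$, and a given pair with probability $m(m-1)/(u(u-1))$. With
$\gamma=m(m-1)/Z$, it follows that
\begin{eqnarray*}
\Pr[i,j\in I]&=&\gamma\,y_iy_j\qquad(i\ne j),\\
\Pr[i\in I]&=&\frac mZ\,\E\big[[i\in J](u-1)\big]\ \ge\ \frac mZ\,y_i(\lambda-y_i).
\end{eqnarray*}
Expanding $\Var[\hat w_I]$ into variances and covariances, we find that its
average over $I$ is
\begin{equation}\label{eq:nonuniform}
\sum_i\big(\Pr[i\in I]-\gamma y_i^2\big)\Var[\hat w_i]
+\gamma\,\Var\Big[\sum_iy_i\hat w_i\Big].
\end{equation}
When all $x_i$ are equal, this is \req{eq:ST}. In general,
\[\Pr[i\in I]-\gamma y_i^2\ge\frac mZ\,y_i(\lambda-my_i)
=\frac{\lambda^2}Z\,x_i(1-x_i).\]
Since $|I|\le m$ always, it only remains to show that $Z\le\lambda^2$.

Some $y_i$ equals $1$, so $\E[t(t-1)]=\lambda^2-\sum_iy_i^2\le\lambda^2-1$. The
difference $u(u-1)-t(t-1)$ vanishes for $t\ge m$. For $t<m$, it is
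\[(m-t)(m+t-1)\le2(m-t)(m-1)\le(m-1)2^{m-t}.\]
Moreover, $\E[2^{-t}]=\prod_i(1-y_i/2)\le e^{-\lambda/2}\le e^{-m}$. Therefore
\[Z\le\lambda^2-1+(m-1)(2/e)^m<\lambda^2 .\]
For the last step, the ratio of consecutive values of $(m-1)(2/e)^m$ shows that
it is largest at $m=4$, where it is $48/e^4<1$.
\end{proof}

Now take any scheme with an expected number of at most $k$ samples, and let
$p_i=\Pr[\hat w_i\ne0]$. Then $p_i>0$ and $\sum_ip_i\le k$.
Lemma~\ref{lem:lower} and \req{eq:HT} give $U_m\ge g(p)\ge F_{k,m}$. This
completes the proof of Theorem~\ref{thm:minimax}.

At least one extra sample is needed in that theorem. For unit weights and
$m\le n/2$, symmetry and convexity give
$F_{k,m}=m(1-m/n)(n/k-1)=\frac{n-1}n\,V_{m:n}^{\OPT k}<U_m^{\OPT k}$.

\subsection{Till\'e's elimination}\label{sec:tille}
We turn to Theorem~\ref{thm:fast}. For a weight vector $y$, put
\[\Sigma_j(y)=\sum_iy_i(\tau_j-y_i)_+=\int_0^{\tau_j}M(b)\,db,\]
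so that $\Sigma_j=\Sigma_j(w)$. By \req{eq:one},
\begin{equation}\label{eq:gain}
\Sigma_{j-1}(y)-\Sigma_j(y)\ge\tau_j^2 .
\end{equation}
A \emph{change of level $t$} replaces some weights in $[0,t]$ by weights in
$[0,t]$ with the same sum. It preserves $f(b)$ and $M(b)$ for $b\ge t$.
Consequently, if $\tau_j\ge t$, it preserves $\tau_j$, and it lowers
$\Sigma_j(y)$ by exactly the amount by which it raises $\sum_iy_i^2$.

Apply $\TIL K$ to a vector $y$ of $N\ge K$ weights. In the step from $j+1$ to
$j$ items, with threshold $t$, the numbers $q_i=(1-y_i/t)_+$ sum to $1$. Weight
$i$ changes by $t\,(q_i-[i\text{ is deleted}])$. The step is thus an unbiased
change of level $t$. By induction, $t$ is the threshold $\tau_j$ of the
original vector $y$. The change in the weight of a subset $I$ has conditional
variance $\tau_j^2q_I(1-q_I)\le\tau_j^2/4$. Summing over the steps and using
\req{eq:gain}, the output $\hat y$ satisfies
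\begin{equation}\label{eq:til}
4\Var[\hat y_I]\le\sum_{j=K}^{N-1}\tau_j^2\le\tau_K^2+\Sigma_K(y).
\end{equation}
For $K\ge2$, the right side is at most $\Sigma_{K-1}(y)$. Taking $y=w$ and
$K=k+1$ proves the variance bound for $\TIL{k+1}$.

The procedure takes $O(N\log N)$ operations. After sorting, the thresholds are
found in one scan. The survivors that have already been raised share one
weight and one deletion probability, so each item needs individual attention
only in the step where it first falls below the threshold.

\subsection{A one-pass scheme}
By \req{eq:til}, one run of TIL costs an additive term $\tau_K^2$ beyond the
sum of the individual variances. In a stream we need many runs, and we will
keep the total of these terms small by reducing items of similar weight in
large batches. The use of adjusted weights as input to later runs is as in
\cite{CDKLT11}.

Let $K=k+2$. If $n\le K$ we return all items, so assume $n>K$. For each integer
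power $c$ of two, \emph{class $c$} consists of the weights in $(c/2,c]$.
Arriving items are placed in a buffer. When it holds $100K$ items, we compute
its threshold $\theta$ for $K$ samples, and apply the following rules for as
long as possible.
\begin{description}
\item[Merge.] If two items have weights at most $\theta/(4K)$, apply $\TIL1$ to
them.
\item[Batch.] If a class $c\le\theta/2$ has at least $2\nu$ items, where
$\nu=\lceil10K\sqrt{c/\theta}\,\rceil$, apply $\TIL\nu$ to $2\nu$ of them.
\end{description}
At the end of the stream, we apply $\TIL K$ to the buffer.

A merge leaves one item carrying both weights. A batch leaves $\nu$ items of a
common weight $\beta\in(c,2c]$. Both are changes of level $\theta$, so they
preserve $\theta$, and at least $K$ items remain.

\paragraph*{Space and time}
Suppose that no rule applies. At most $4K$ items weigh more than $\theta/4$,
since $f(\theta)=K$. At most one weighs $\theta/(4K)$ or less. The others lie
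in classes with $\theta/(4K)<c<\theta/2$. There are at most $K+1$ such classes,
each with at most $20K\sqrt{c/\theta}+1$ items. For any $b>0$, a geometric sum
over the powers of two gives
\begin{equation}\label{eq:geo}
\sum_{c\le b/2}\sqrt{c/b}\le1+\sqrt2<5/2 .
\end{equation}
Hence at most $55K+2\le56K$ items remain. We do the merges first and then treat
the classes in increasing order. A batch removes $\nu$ items in
$O(\nu\log2\nu)$ operations, so the whole reduction takes $O(K\log K)$. This is
$O(\log K)$ per arrival, counting square roots and the extraction of a binary
exponent as single operations.

\paragraph*{Variance}
Let $y$ consist of the weights in the buffer together with those that have not
yet arrived. Initially $y=w$. Let $\tau$ be the threshold of $w$ for $K$
samples. Inductively, $y$ always has the same threshold $\tau$: the buffer is
part of $y$, so $\theta\le\tau$, and each rule is then a change of level
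$\tau$. In particular, the items of weight at most $\tau$ have a constant total
weight, which is at most $\tau f(\tau)=K\tau$. We call these items
\emph{light}.

Fix a subset $I$. Consider one application of a rule, and let $\Delta$ be the
increase in $\sum_iy_i^2$. We claim that four times the conditional variance of
the change in $y_I$ is at most $\Delta+\ell$, where
\[\ell=\begin{cases}
2y_iy_j&\text{for a merge of $i$ and $j$,}\\
\beta^2&\text{for a batch with output weight $\beta$.}
\end{cases}\]
For a merge, the variance is at most $y_iy_j$, and $\Delta=2y_iy_j$. For a
batch, the claim is \req{eq:til}, because the $2\nu$ weights have threshold
$\beta$, and $\sum_iy_i(\beta-y_i)=\Delta$ when summed over the batch. Next we
show that the terms $\ell$ add up to at most $\tau^2$ in every execution.

For the merges, consider the sum of $y_i\min\{y_i,\tau/(2K)\}$ over the light
items. It lies between $0$ and $\tau^2/2$. A merge raises it by exactly $\ell$.
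A batch does not lower it, since $\beta$ exceeds all the weights replaced. The
merges thus contribute at most $\tau^2/2$.

For the batches in class $c$, consider the total weight of the light items that
weigh more than $c$. It never decreases, and each batch in class $c$ raises it
by $\nu\beta$. The numbers $\nu\beta$ for this class therefore sum to at most
$K\tau$. Since $\beta\le2c$ and $\nu\ge10K\sqrt{c/\tau}$, the class contributes
\[\sum\beta^2=\sum\nu\beta\cdot\frac\beta\nu
\le K\tau\cdot\frac{2c}{10K\sqrt{c/\tau}}=\frac{\tau^2}5\sqrt{c/\tau}.\]
By \req{eq:geo}, all classes together contribute at most $\tau^2/2$.

Each application of a rule lowers $\Sigma_{K-1}(y)$ by its $\Delta$. By
\req{eq:til} and \req{eq:gain}, four times the conditional variance of the
final run of $\TIL K$ is therefore at most $\Sigma_{K-1}(w)-\sum\Delta$. The
weight $y_I$ is a martingale, so we may add the conditional variances and take
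expectations. The terms $\Delta$ cancel, and
\[4\Var[\hat w_I]\le\Sigma_{K-1}+\tau^2\le\Sigma_{K-2}=\Sigma_k .\]
The second inequality is \req{eq:gain} with $\tau_{K-1}\ge\tau$.

Finally, both schemes preserve the total and give each sampled item the
estimate $\max\{w_i,\tau\}$, where $\tau$ is the threshold for their own sample
size. Being unbiased, they have the threshold probabilities. By \req{eq:ST}
they minimize every $V_{m:n}$ at that size. This completes the proof of
Theorem~\ref{thm:fast}.

\section{Anti-optimal schemes}\label{sec:anti}
In this section $k\ge2$. To compare schemes at the same sample size, we use the
bound $U_n^{\OPT k}\le\Sigma_{k-1}/4$ from Theorem~\ref{thm:every}.

\subsection{VarOpt}\label{sec:varopt}
Fix $\eta>0$. The stream starts with a set $I$ of $k$ unit weights, followed by
$N\ge\eta k$ items of weight $\eta k/N$. After $t$ small items, all weights in
the reservoir equal $1+\eta t/N$. When small item $t$ arrives, each item in the
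reservoir is therefore deleted with probability $\rho_t=\eta/(N+\eta t)$. A
given unit item survives with probability
$\pi=\prod_t(1-\rho_t)=1/(1+\eta)$. Two given unit items survive with
probability $\prod_t(1-2\rho_t)$, which tends to $\pi^2$ as $N\to\infty$. Hence
\[\Var[\hat w_I]\to(1+\eta)^2k\pi(1-\pi)=\eta k,\qquad\text{while}\qquad
\Sigma_{k-1}\to\frac{(1+\eta)^2k^2}{k-1}-k .\]
As $k\to\infty$, the ratio of the first limit to a quarter of the second tends
to $4/(2+\eta)$. VarOpt can thus be worse than $U_n^{\OPT k}$ by any factor
below $2$. By \req{eq:quarter} and \req{eq:varopt}, it is never worse than
that.

With $k$ samples and an exact total, the theorem of Wang and Li gives
\[\Var[\hat w_I]\le\frac{n-k}{k(n-1)}\,w_I\,w_{[n]\setminus I}.\]
On our example this bound also tends to $\eta k$. If we first keep $j<k$ unit
items exactly, it becomes $\frac{n-k}{(k-j)(n-j-1)}(k-j)\eta k$, which has the
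same limit.

\subsection{Systematic threshold sampling}
Take $n=2k$ unit weights, and let $I$ be the odd items. SYS samples all of $I$
or none of it, so $\Var[\hat w_I]=k^2$. In contrast,
$\Sigma_{k-1}/4=k(k+1)/(2k-2)$.

\subsection{Threshold probabilities and small subsets}
Fix $k$ and $m$, and let $N$ be large. Take $N$ unit weights and one weight
$\ell=N/(2k-1)$. The threshold is $2\ell$. By \req{eq:HT}, every scheme with the
threshold probabilities gives the large item variance at least $\ell^2$. If we
instead keep the large item and sample $k-1$ unit items uniformly without
replacement, we get $U_m\le mN/(k-1)$. The ratio grows linearly in $N$. This
applies to THR, SYS, TIL, and VarOpt, and shows that the probabilities in
Theorem~\ref{thm:minimax} cannot be replaced by the threshold probabilities.

\section{Concluding remarks}\label{sec:conclusion}
The average variance formula of \cite{ST07} has a counterpart that holds subset
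by subset, and its price is exactly one sample. For subsets of at most $m$
items, the minimax variance is given by \req{eq:F} up to two samples. For
$m\ge n/2$ one sample is enough, and we do not know whether the second is ever
needed for smaller $m$.

The general construction of Theorem~\ref{thm:basic} is off-line, and we claim a
running time only for the schemes of Theorem~\ref{thm:fast}. It would be useful
to obtain \req{eq:every} in one pass. It is also open whether the bound
$\Sigma_k/4$ can be met with a buffer of only $k+O(1)$ items.

\end{document}
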